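\documentclass[leqno,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{question}{Question}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\nil}{\mathbf{nil}\,}
\newcommand{\e}{\epsilon}
\newcommand{\p}{_p^\wedge}
\newcommand{\bracket}[1]{\langle #1\rangle}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\renewcommand{\P}{\mathscr{P}}
\renewcommand{\arraystretch}{1.2}

\title{Homotopy nilpotency at regular primes\\ without explicit invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
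Kaji and Kishimoto found the homotopy nilpotency classes of the $p$-compact
groups which split into spheres. We give a short proof of their theorem. One
triple Samelson product, detected by one argument, serves for classical,
exceptional and exotic groups alike.
\end{abstract}

\section{Introduction}

A finite H-space is rarely homotopy commutative: by Hubbuck \cite{Hub}, tori
are the only connected examples. Commutativity reappears after localizing or
completing at a large prime. Say that a loop space has type
$(n_1,\ldots,n_l)$, always with $n_1\le\cdots\le n_l$, if it is rationally a
product of spheres of dimensions $2n_i-1$. McGibbon \cite{M} proves that a
simply connected simple Lie group is homotopy commutative at $p$ when
$p>2n_l$, and that only two further cases occur.

Below this bound one measures the failure of commutativity. The homotopy
nilpotency class $\nil X$ of a loop space $X$ is the least $k$ for which
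$$\gamma_k:X^{k+1}\to X,\qquad
(y_0,\ldots,y_k)\mapsto[y_0,[y_1,\cdots[y_{k-1},y_k]\cdots]]$$
is null homotopic. Kaji and Kishimoto \cite{KK} compute it for the connected
$p$-compact groups \cite{DW} which are products of $p$-completed spheres. The
classification of $p$-compact groups reduces their problem to simple Lie
groups and to exotic $p$-compact groups at odd primes. The Weyl group of an
exotic $X$ is one of the irreducible reflection groups listed by Clark and
Ewing \cite{CE}, other than those of Lie groups, and $N(X)$ denotes its number
in that list. The answer is as follows.

\begin{theorem}[Kaji and Kishimoto \cite{KK}]
\label{Lie}
Suppose that the compact Lie group $G$ is simple and simply connected, with
type $(n_1,\ldots,n_l)$. Call the pairs $(G,p)=(\SU(2),2)$, $(F_4,17)$,
$(E_6,17)$, $(E_8,41)$, $(E_8,43)$ special.
\begin{enumerate}
\item If $n_l\le p\le\frac32n_l$ and $(G,p)$ is not special, then
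      $\nil G\p=3$.
\item If $\frac32n_l<p<2n_l$ or $(G,p)$ is special, then $\nil G\p=2$.
\end{enumerate}
The same holds for the $p$-localization $G_{(p)}$.
\end{theorem}

\begin{theorem}[Kaji and Kishimoto \cite{KK}]
\label{exotic}
Suppose that $X$ is an exotic $p$-compact group with type $(n_1,\ldots,n_l)$
and that $p>n_l$.
\begin{enumerate}
\item If $p>2n_l$, then $\nil X=1$.
\item If $(N(X),p)=({\rm 2b},n_l+1)$, $(23,11)$ or $(30,31)$, then $\nil X=3$.
\item In all other cases $\nil X=2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Two slips in the statements of the arXiv version of \cite{KK} are corrected
here, in agreement with the proofs given there. The word ``except'' is missing
before the list of special pairs. Also, the condition $p=n_l+1$ for the family
2b appears only in section 4 of that paper; at $p=2n_l-1$ the class is $2$.
\end{remark}

The difficult part is to produce nontrivial triple Samelson products. In
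\cite{KK} this is done group by group. The classical groups rest on Bott's
formula \cite{B} and on theorems of Friedlander and Harris. Five exceptional
cases rest on calculations of Hamanaka and Kono \cite{HK}, while $(E_7,23)$,
$(E_8,37)$ and the exotic groups need further calculations of $\P^1$ on Weyl
group invariants. Later, Hasui, Kishimoto and Ohsita \cite{HKO} and Kishimoto
and Tsutaya \cite{KT} decided which Samelson products of two sphere factors
vanish in the exceptional groups and in $\mathrm{SO}(2n)$, again by
calculating with explicit invariants. This suggests:

\begin{question}
Is there a single reason for the class to be $3$, visible without calculating
the invariants?
\end{question}

We give one. Let $n_l<p<2n_l$, let $\e_i$ be the inclusion of the $i$-th
sphere, and let $x_i$ be the corresponding generator of $H^*(BX;\F_p)$. The
unstable condition forces $x_l^2$ to appear in some $\P^1x_k$, so that
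$\bracket{\e_l,\e_l}\ne0$. If $n_1=2$, then $x_1$ is a nondegenerate quadratic
form $\sum a_it_i^2$ on the maximal torus, and the partial derivatives of
$\P^1x_1$ are the $p$-th powers $2a_it_i^p$. By the chain rule, this forces
$\P^1x_1$ to have enough quadratic terms to give
$$\bracket{\e_i,\bracket{\e_l,\e_l}}\ne0
\quad\text{for some $i$ with }n_i=2(p-n_l),$$
as soon as the type has such an entry. It remains only to read the list of
types. The outcome is that, for $n_l<p<2n_l$, the two theorems amount to one
rule: \emph{the class is $3$ if both $2$ and $2(p-n_l)$ occur in the type, and
it is $2$ otherwise.}

Section 2 gives the upper bounds. It follows the method of \cite{KK}, with
shorter proofs. Section 3 gives the lower bounds; the new steps are the proofs
of Proposition \ref{pairing} and Theorem \ref{lower}. Neither section
distinguishes between the groups. We deduce Theorem \ref{Lie} in section 4,
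where the boundary case $p=n_l$ is also treated, and Theorem \ref{exotic} in
section 5.

\section{Iterated commutators and Samelson products}

Throughout, $X$ is either $G\p$ with $G$ as in Theorem \ref{Lie} and
$p\ge n_l$, or an exotic $p$-compact group with $p>n_l$. For $X=G_{(p)}$, read
localization for completion everywhere; nothing else changes. We have
$n_1\ge2$, and by Serre \cite{S} and Kumpel \cite{K},
$$X\simeq S_1\times\cdots\times S_l,\qquad S_i=(S^{2n_i-1})\p.$$
Let $\e_i:S_i\to X$ be the inclusion. Maps into $X$ from a product or a smash
product of spheres are unaffected, up to homotopy, by completing the spheres.
So we also regard $\e_i$ as an element of $\pi_{2n_i-1}(X)$. We call the
Samelson product
$\bracket{\e_{i_1},\bracket{\cdots\bracket{\e_{i_{k-1}},\e_{i_k}}\cdots}}$
a \emph{basic product of length $k$}.

\begin{lemma}
\label{group}
Let $A$ be a generating set of a group $K$. If the identity
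$[y_0,[y_1,\cdots[y_{k-1},y_k]\cdots]]=e$ holds for all $y_i\in A$, then it
holds for all $y_i\in K$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. For $k>0$, the elements
$[y_1,\cdots[y_{k-1},y_k]\cdots]$ with $y_i\in A$ commute with $A$, so they
lie in the center $Z$. By induction applied to $K/Z$, they lie in $Z$ for all
$y_i\in K$.
\end{proof}

\begin{proposition}
\label{reduction}
$\nil X\le k$ if and only if all basic products of length $k+1$ vanish.
\end{proposition}

\begin{proof}
The pointwise product $\e_1\cdots\e_l:S_1\times\cdots\times S_l\to X$ is an
isomorphism on homotopy groups. Let $(q_1,\ldots,q_l)$ be its homotopy
inverse, so that $1_X=(\e_1\circ q_1)\cdots(\e_l\circ q_l)$. The projections
$\rho_0,\ldots,\rho_k:X^{k+1}\to X$ then lie in the subgroup of $[X^{k+1},X]$
generated by the maps $\e_i\circ q_i\circ\rho_j$. An iterated commutator of
$k+1$ such generators factors through a basic product of length $k+1$. If
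these products vanish, Lemma \ref{group} shows that
$\gamma_k=[\rho_0,[\cdots[\rho_{k-1},\rho_k]\cdots]]$ is trivial.

Conversely, $\gamma_k\circ(\e_{i_0}\times\cdots\times\e_{i_k})$ is the
pullback of a basic product along the quotient map from a product of spheres
to their smash product. This quotient map has a right homotopy inverse after
one suspension, so the pullback is injective on maps into $X\simeq\Omega BX$.
\end{proof}

Now let $p$ be odd, and write ${}^p\pi_*$ for the $p$-primary component. We
use the following facts from Toda \cite[Chapter XIII]{T}.
\begin{enumerate}
\item[(T1)] Let $n\ge2$ and let $d\le4p-5$ be odd. Then
  ${}^p\pi_{2n-1+d}(S^{2n-1})=0$ unless $d=2r(p-1)-1$ with $r=1$ or $2$. In
  these cases the group is $\Z/p$, generated by $\alpha_r(2n-1)$, where
  $\alpha_r(m)=\Sigma^{m-3}\alpha_r(3)$.
\item[(T2)] The element $\omega=\alpha_1(3)\circ\alpha_1(2p)$ is nonzero, and
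  $\Sigma^2\omega=0$.
\item[(T3)] The map $\Sigma^2:{}^p\pi_{6p-5}(S^3)\to{}^p\pi_{6p-3}(S^5)$ is
  zero for $p\ge5$, and is a homomorphism $\Z/3\to\Z/9$ for $p=3$. In either
  case its image consists of multiples of $p$.
\end{enumerate}
The last of these is needed only for $\SU(p)$. Recall also that Samelson
products are bilinear and graded commutative, and that $\beta\circ\Sigma\xi$
is additive in both $\beta$ and $\xi$. Directly from the definition,
\begin{equation}
\label{composition}
\bracket{\e_i,\e_s\circ\xi}=\bracket{\e_i,\e_s}\circ\Sigma^{2n_i-1}\xi
\qquad\text{for }\xi\in\pi_*(S^{2n_s-1}).
\end{equation}

The component of $\bracket{\e_i,\e_j}$ in $S_s$ lies in the odd stem
\begin{equation}
\label{stem}
d=2(n_i+n_j-n_s)-1\le4n_l-5.
\end{equation}
Suppose that $p>n_l$. Then $d<4p-5$, and (T1) gives
\begin{equation}
\label{double}
\bracket{\e_i,\e_j}=\sum_sc_{ij}^s\,\e_s\circ\alpha_1(2n_s-1),
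\end{equation}
where $c_{ij}^s\in\F_p$ is zero unless $n_i+n_j=n_s+p-1$. Applying
\eqref{composition} and then (T2), we get
\begin{equation}
\label{triple}
\bracket{\e_i,\bracket{\e_j,\e_k}}
=\sum_{s,t}c_{it}^sc_{jk}^t\,\e_s\circ\Sigma^{2n_s-4}\omega
=\sum_{s:\,n_s=2}\Bigl(\sum_tc_{it}^sc_{jk}^t\Bigr)\e_s\circ\omega.
\end{equation}

\begin{theorem}
\label{upper}
Let $p>n_l$.
\begin{enumerate}
\item $\nil X\le3$.
\item $\nil X\le2$ unless $n_1=2$ and $2p=n_i+n_j+n_k$ for some $i,j,k$, not
      necessarily distinct. In particular, $\nil X\le2$ for $p>\frac32n_l$.
\item $\nil X=1$ for $p>2n_l$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use Proposition \ref{reduction}. By \eqref{composition} and (T2), we have
$\bracket{\e_m,\e_s\circ\omega}=0$ for all $m$ when $n_s=2$. So \eqref{triple}
shows that the basic products of length $4$ vanish. A nonzero term in
\eqref{triple} requires $n_s=2$, $n_i+n_t=p+1$ and $n_j+n_k=n_t+p-1$, whence
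$n_i+n_j+n_k=2p$. A nonzero term in \eqref{double} requires
$2n_l\ge n_s+p-1>p$.
\end{proof}

\section{The Steenrod operation and nontrivial products}

In this section $p>n_l$, and (co)homology has coefficients in $\F_p$. Let $T$
be a maximal torus of $X$ and $W$ the Weyl group. The order
$|W|=n_1\cdots n_l$ is prime to $p$, and so (see \cite{Bo,CE,AGMV})
$$H^*(BX)=H^*(BT)^W=\F_p[x_1,\ldots,x_l],\qquad|x_i|=2n_i.$$
We choose the $x_i$ dual to the adjoints $\bar\e_i:S^{2n_i}\to BX$. That is,
$\bar\e_i^*x_j$ is a generator for $j=i$ and is zero otherwise. For a group of
order prime to $p$, an irreducible $p$-adic representation stays irreducible
modulo $p$ \cite[\S15.5]{S2}. Hence $W$ acts irreducibly on $H_2(BT)$.

We say that a polynomial \emph{contains} a monomial if the coefficient of that
monomial is nonzero. The following criterion comes from Kono and \=Oshima
\cite{KO}, and is also the starting point of \cite{HK,KK,HKO,KT}.

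\begin{lemma}
\label{criterion}
If some $\P^1x_k$ contains $x_ix_j$, then $\bracket{\e_i,\e_j}\ne0$.
\end{lemma}

\begin{proof}
Otherwise the Whitehead product $[\bar\e_i,\bar\e_j]$ vanishes, and
$(\bar\e_i,\bar\e_j)$ extends from the wedge to a map
$\mu:S^{2n_i}\times S^{2n_j}\to BX$. As $n_i+n_j=n_k+p-1>n_l$, no $x_s$ has
the degree of the top cell. Thus $\mu^*x_s=\delta_{si}u+\delta_{sj}v$, where
$u,v$ are generators for the two spheres. It follows that $\mu^*$ sends
$x_ix_j$ to $uv$, or to $2uv$ if $i=j$, and kills the other monomials of the
same degree. So $\P^1\mu^*x_k=\mu^*\P^1x_k\ne0$. But $\P^1$ is zero on a
product of spheres.
\end{proof}

We find the required monomials by applying one observation twice.
\begin{enumerate}
\item[($*$)] If $x_j^p$ lies in the ideal $(f_1,\ldots,f_l)$ of $H^*(BX)$,
  then some $f_k$ contains a power $x_j^r$ with $r\ge0$.
\end{enumerate}
To see this, set all the variables other than $x_j$ equal to zero.

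The first application is an old argument, going back to Clark \cite{C}. The
resulting noncommutativity is also classical; compare \cite{JT,M}.

\begin{proposition}
\label{square}
If $n_l<p<2n_l$, then $\bracket{\e_l,\e_l}\ne0$.
\end{proposition}

\begin{proof}
The Adem relations and the unstable condition give
$$(\P^1)^{n_l}x_l=n_l!\,\P^{n_l}x_l=n_l!\,x_l^p,$$
and $n_l!$ is a unit. Since $\P^1$ is a derivation, its image lies in the
ideal $(\P^1x_1,\ldots,\P^1x_l)$. By ($*$), some $\P^1x_k$ contains a power
$x_l^r$. The number $rn_l=n_k+p-1$ lies strictly between $n_l$ and $3n_l$, so
$r=2$. Now apply Lemma \ref{criterion}.
\end{proof}

The second application takes the place of the calculations with invariants.

\begin{proposition}
\label{pairing}
If $n_1=2$ and $2n_j\ge p+1$, then there is $k$ such that $n_j+n_k=p+1$ and
$\bracket{\e_j,\e_k}\ne0$.
\end{proposition}

\begin{proof}
The class $x_1$ is a nonzero $W$-invariant quadratic form on $H_2(BT)$. Its
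radical is a proper $W$-submodule, hence zero. As $p$ is odd, there is a basis
$t_1,\ldots,t_l$ of $H^2(BT)$ in which
$$x_1=\sum_ia_it_i^2,\qquad\P^1x_1=2\sum_ia_it_i^{p+1},
\qquad a_i\in\F_p^\times.$$
Write $\P^1x_1=f(x_1,\ldots,x_l)$ and $f_k=\partial f/\partial x_k$.
Differentiating with respect to $t_i$ gives
$$2a_it_i^p=\sum_kf_k\frac{\partial x_k}{\partial t_i}.$$
Now $x_j^p$ is a polynomial in $t_1^p,\ldots,t_l^p$ without constant term.
Hence $x_j^p=\sum_kg_kf_k$ for some $g_k\in H^*(BT)$. Averaging over $W$, we
may take $g_k\in H^*(BX)$.

By ($*$), some $f_k$ contains a power $x_j^r$. So $\P^1x_1$ contains
$x_j^rx_k$, and $rn_j+n_k=p+1$. From $0<n_k<p$ we get $0<rn_j<p+1\le2n_j$.
Thus $r=1$, and Lemma \ref{criterion} applies.
\end{proof}

\begin{remark}
The proof shows that the weighted homogeneous polynomial $f$ has an isolated
critical point. That such a polynomial contains a monomial $x_j^rx_k$ for each
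$j$ is a familiar fact in singularity theory; see Saito \cite{Sa}.
\end{remark}

\begin{theorem}
\label{lower}
Let $n_l<p<2n_l$, and put
$$a=2(p-n_l),\qquad b=2n_l+1-p.$$
\begin{enumerate}
\item $\nil X\ge2$.
\item $\nil X=3$ if $n_1=2$, the number $a$ occurs in the type, and $b$ is not
      a repeated entry of the type.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part follows from Propositions \ref{reduction} and \ref{square}.
Under the hypotheses of the second, Proposition \ref{square} and
\eqref{double} show that there is exactly one $t$ with $n_t=b$, and that
$$\bracket{\e_l,\e_l}=c_{ll}^t\,\e_t\circ\alpha_1(2b-1),\qquad c_{ll}^t\ne0.$$
Since $a+b=p+1$, the larger of $a$ and $b$ is an entry $n_j$ with
$2n_j\ge p+1$. Proposition \ref{pairing} therefore gives a nonzero Samelson
product of two inclusions whose entries are $a$ and $b$. The one with entry
$b$ must be $\e_t$. So $\bracket{\e_i,\e_t}\ne0$ for some $i$ with $n_i=a$,
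which means that $c_{it}^s\ne0$ for some $s$ with $n_s=2$. By \eqref{triple}
and (T2),
\begin{equation}
\label{witness}
\bracket{\e_i,\bracket{\e_l,\e_l}}
=c_{ll}^t\sum_{s:\,n_s=2}c_{it}^s\,\e_s\circ\omega\ne0.
\end{equation}
Hence $\nil X=3$ by Proposition \ref{reduction} and Theorem \ref{upper}.
\end{proof}

Theorems \ref{upper} and \ref{lower} settle every case with $p>\frac32n_l$.
They also give $\nil X=2$ whenever $n_1>2$ and $n_l<p<2n_l$. From now on we
may assume that $n_1=2$ and $n_l\le p\le\frac32n_l$, and we keep the notation
$a,b$.

\section{Lie groups}

\subsection{Classical groups with $p>n_l$}

The type of $\SU(n)$ is $(2,3,\ldots,n)$, and that of $\Sp(n)$ and
$\Spin(2n+1)$ is $(2,4,\ldots,2n)$. For $\Spin(2n)$ with $n\ge4$, the entries
are $2,4,\ldots,2n-2$ and $n$. Each type includes all even numbers from $2$ to
$n_l$, and $a$ is such a number because $n_l<p\le\frac32n_l$. The only entry
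which can be repeated is $n$ in the type of $\Spin(2n)$, and $b=n$ would mean
$p=3(n-1)$, which is not prime. So $\nil G\p=3$ by Theorem \ref{lower}.

\subsection{Exceptional groups}

The primes in our range are listed below. No type has a repeated entry.
\begin{center}
\begin{tabular}{llll}
group&type&$p$&$a$\\\hline
$G_2$&$2,6$&$7$&$2$\\
$F_4$&$2,6,8,12$&$13,\mathbf{17}$&$2,\mathbf{10}$\\
$E_6$&$2,5,6,8,9,12$&$13,\mathbf{17}$&$2,\mathbf{10}$\\
$E_7$&$2,6,8,10,12,14,18$&$19,23$&$2,10$\\
$E_8$&$2,8,12,14,18,20,24,30$&$31,37,\mathbf{41},\mathbf{43}$
  &$2,14,\mathbf{22},\mathbf{26}$
\end{tabular}
\end{center}
Outside the bold cases, $a$ occurs in the type, and $\nil G\p=3$ by Theorem
\ref{lower}. In the bold cases $a=2p-2n_l$ does not occur, so a sum of three
entries equal to $2p$ could use $n_l$ at most once. Such a sum is at most
$12+9+9<34$ for $F_4$ and $E_6$, and at most $30+24+24<82$ for $E_8$. So there
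is none, and $\nil G\p=2$ by Theorems \ref{upper} and \ref{lower}.

\subsection{The case $p=n_l$}

By the above lists, $n_l$ is equal to the prime $p$ only for $G=\SU(p)$.

For $p=2$ we have $G=S^3$. The Samelson square of the identity generates
$\pi_6(S^3)\cong\Z/12$ \cite{J}, and $\pi_9(S^3)\cong\Z/3$ \cite{T}. Hence
$\nil\SU(2)_2^\wedge=2$ by Proposition \ref{reduction}.

Let $p$ be odd. By subsection 4.1 and \eqref{witness}, a nonzero multiple of
$\e_1\circ\omega$ is a triple Samelson product in $\SU(p-1)\p$. The inclusion
$\SU(p-1)\to\SU(p)$ is a homomorphism and is an isomorphism on $\pi_m$ for
$m\le2p-3$. We may thus take $\e_1,\ldots,\e_{l-1}$ for $\SU(p)$ to be the
images of those for $\SU(p-1)$. The same basic product is then nonzero in
$\SU(p)\p$, and $\nil\SU(p)\p\ge3$.

It remains to show that the basic products of length $4$ vanish. The stem in
\eqref{stem} is now at most $4p-5$, with equality only for $i=j=l$ and $s=1$.
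By (T1), every $\bracket{\e_i,\e_j}$ is killed by $p$, and \eqref{double}
still holds, except that $\bracket{\e_l,\e_l}$ is a multiple of
$\e_1\circ\alpha_2(3)$. Expand a basic product of length $3$ by
\eqref{composition}. Since $l\ne1$, no term involves $\alpha_2$ twice. Each
term therefore has the form $\e_s\circ\Sigma^{2n_s-4}\xi$, where $\xi$ is a
multiple of one of
$$\omega,\qquad\alpha_1(3)\circ\alpha_2(2p),\qquad
\alpha_2(3)\circ\alpha_1(4p-2).$$
The last two lie in ${}^p\pi_{6p-5}(S^3)$. By (T2) and (T3), we have
$\Sigma^2\xi=p\zeta$ for some $\zeta$. For any $i$, put $m=2n_i+2n_s-7\ge1$.
Then
$$\bracket{\e_i,\e_s\circ\Sigma^{2n_s-4}\xi}
=\bracket{\e_i,\e_s}\circ(p\,\Sigma^m\zeta)
=(p\bracket{\e_i,\e_s})\circ\Sigma^m\zeta=0.$$
Thus $\nil\SU(p)\p=3$, and Theorem \ref{Lie} is proved.

\section{Exotic $p$-compact groups}

In the list of \cite{CE}, the exotic groups with $n_1=2$ are the following.
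The third column is the condition for the reflection group to be defined over
the $p$-adic numbers. The fourth lists the primes with $n_l<p\le\frac32n_l$
which satisfy it.
\begin{center}
\begin{tabular}{lllll}
$N(X)$&type&condition&$p$&$a$\\\hline
2b&$2,n\quad(n\ge5)$&$p\equiv\pm1\bmod n$&$n+1$&$2$\\
23&$2,6,10$&$p\equiv\pm1\bmod5$&$11$&$2$\\
30&$2,12,20,30$&$p\equiv\pm1\bmod5$&$31,\mathbf{41}$&$2,\mathbf{22}$
\end{tabular}
\end{center}
Again no entry is repeated, so $\nil X=3$ by Theorem \ref{lower} when $a=2$.
In the bold case, $22$ is not an entry and $30+20+20<82$. So $2p$ is not a sum
of three entries, and $\nil X=2$ by Theorems \ref{upper} and \ref{lower}. This
proves Theorem \ref{exotic}.

\end{document}
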